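\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}

\title{\bf Proving 5d-6d dualities beyond fractional D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 6d $\mathcal N=(1,0)$ theory with gauge group $Sp(N)$ and $2N+8$ flavors is expected to become, on a circle, the 5d $Sp(N+1)$ theory with the same number of flavors. The ADHM integrals of the 5d theory count extra states from two instantons on, and this has confined direct tests to the lowest orders. We remove these states at every instanton number by inserting an explicit plethystic exponential, quadratic in the character of the universal bundle. We prove, for every $N$ and general $\epsilon_1,\epsilon_2$, that the result equals the generating function of the elliptic genera of self-dual strings, to all orders in the instanton and string numbers. Up to normalization, it is the only ADHM average that stays finite when one Coulomb vev goes to infinity. Decoupling a flavor gives an all-instanton formula for the 5d SCFTs with $2N+7$ flavors.
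\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the 5d description, proposed in \cite{HKLY1}, of the 6d SCFT with one tensor multiplet, gauge group $Sp(N)$ and $2N+8$ flavors. On a circle with a flavor Wilson line, this theory should become the 5d $Sp(N+1)$ gauge theory with $2N+8$ flavors. Kaluza-Klein momentum is then instanton number, and the fugacity $w$ that counts self-dual strings is one of the $N+1$ Coulomb fugacities. The elliptic genera of the strings \cite{KKLPV,KKL6d} should therefore add up to the 5d instanton partition function.

The difficulty is on the 5d side, where the ADHM quantum mechanics has states that do not belong to the field theory \cite{HKKP}. Yun \cite{Yun} argued that they are absent for a single instanton, which is a fractional D-brane. At that order Yun matched one string for all $N$, two strings for $N\le8$ and three strings for $N\le3$, and reported that the ADHM integral fails at higher instanton number. Hayashi, Kim, Lee and Yagi \cite{HKLY2} treated $N=1$ with $\epsilon_1=-\epsilon_2$ and discussed the form of the two-instanton correction. With $2N+6$ flavors the extra states give an overall factor, which was checked through four instantons \cite{HKKP,BZ}. With $2N+7$ flavors they already carry gauge charge, and Bergman and Zafrir could subtract them only at two instantons \cite{BZ}. Later work in this range of flavors has started from the 6d side \cite{HKLY3,CLW}, or has solved blowup equations order by order \cite{GHKSW,KKKL}. To our knowledge there has been neither a closed formula for the subtraction nor a proof of the equality for general $N$.

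We give both. The extra states are removed by the operator \eqref{O} placed inside the ADHM integral, and the corrected integral obeys the duality \eqref{main} for every $N$, every instanton number and every string number. The corrected function can be characterized without reference to 6d: it is the unique ADHM average, up to normalization, that has no pole at $w=0$. Our statement is an identity of formal series between localization formulas, and we do not study convergence.

The proof separates the 6d integral into an $Sp(N)$ and an $Sp(0)$ instanton integral, and then solves the latter exactly. This step was suggested by the brane derivation in \cite{HKLY1}, where one of two O7$^-$-planes is resolved into 7-branes \cite{Sen}. Our tool is a Ward identity of the kind that Nekrasov obtained from $qq$-characters \cite{Nek}, with arbitrary insertions as in \cite{KP}. For $Sp$ groups, $qq$-characters were studied in \cite{HO,NZZ}. We derive the version that we need.

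Section 2 defines the two indices and states the result. Section 3 derives the Ward identity and solves the $Sp(0)$ theory. Section 4 proves the duality and draws its consequences. Section 5 lists what remains open.

\section{Self-dual strings and $Sp(N+1)$ instantons}

We use the fugacities of \cite{Yun}, namely $q=e^{i\pi\tau}$, $t=e^{2\pi i\epsilon_+}$, $u=e^{2\pi i\epsilon_-}$, $v_i=e^{2\pi i\alpha_i}$ and $y_l=e^{2\pi im_l}$, with $\epsilon_\pm=(\epsilon_1\pm\epsilon_2)/2$. They are generic throughout. We abbreviate
\begin{gather}
p=q^2,\qquad \gamma=t^2q^2,\qquad q_1=tu,\qquad q_2=t/u,\qquad P=(1-q_1)(1-q_2),\nonumber\\
\kappa=t+t^{-1},\qquad \nu=u+u^{-1},\qquad \Pi=P/t=\kappa-\nu,\\
V=\sum_{i=1}^N(v_i+v_i^{-1}),\qquad W=V+w+w^{-1},\qquad Y=\sum_{l=1}^{2N+8}y_l,\qquad F=Y+\bar Y.\nonumber
\end{gather}
A bar inverts all fugacities. The operation $\psi^r$ raises all fugacities and all eigenvalues of group elements, including the eigenvalues $s=\pm1$, to the $r$-th power. Then $\PE[X]=\exp\sum_{r\geq1}\psi^rX/r$, $S^2X=\frac12(X^2+\psi^2X)$ and $\Lambda^2X=\frac12(X^2-\psi^2X)$. In particular
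\begin{equation}
\psi^2\Pi=(\kappa+\nu)\Pi,\qquad S^2\Pi=\Lambda^2(-\Pi)=\kappa\Pi,\qquad \Lambda^2\Pi=S^2(-\Pi)=-\nu\Pi .
\label{Pi}
\end{equation}
For a finite sum of monomials $X=\sum n_aa$ we regard $\PE[X]$ as the rational function $\prod(1-a)^{-n_a}$. With $\operatorname{rk}X=\sum n_a$ and $\det X=\prod a^{n_a}$, it obeys
\begin{equation}
\PE[X]=(-1)^{\operatorname{rk}X}(\det X)^{-1}\,\PE[\bar X].
\label{inv}
\end{equation}

\subsection{The elliptic genera}

The theory on $n$ strings is a 2d $O(n)$ gauge theory \cite{KKLPV,KKL6d}. A sector of flat connections on $T^2$ has $r$ continuous holonomies $\pm\phi_j$ and a subset $I\subset\{1,2,3,4\}$ of the half-periods $0,\frac12,\frac{1+\tau}2,\frac\tau2$, with $n=2r+|I|$. Put
\begin{equation}
\mathcal A_a(\phi)=\frac{\prod_l\theta_a(m_l+\phi)}{\prod_i\theta_a(\epsilon_+\pm\alpha_i+\phi)},\qquad
\mathcal B_a(\phi)=\frac{\theta_a(\phi)\,\theta_a(2\epsilon_++\phi)}{\theta_a(\epsilon_1+\phi)\,\theta_a(\epsilon_2+\phi)},
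\end{equation}
where $\pm$ in an argument means a product over the signs. The one-loop integrand is
\begin{align}
\Omega_{I,r}={}&\prod_{a\in I}\frac{-s_a\,\mathcal A_a(0)}{\eta^6\theta_1(\epsilon_1)\theta_1(\epsilon_2)}
\prod_{a<b\in I}\mathcal B_{a*b}(0)\prod_{j<j'}\mathcal B_1(\pm\phi_j\pm\phi_{j'})\nonumber\\
&\times\prod_{j=1}^r\frac{\theta_1(2\epsilon_+)\,\mathcal A_1(\pm\phi_j)\prod_{a\in I}\mathcal B_a(\pm\phi_j)}
{\eta^{12}\,\theta_1(\epsilon_1)\theta_1(\epsilon_2)\,\theta_1(\epsilon_1\pm2\phi_j)\theta_1(\epsilon_2\pm2\phi_j)}\;\theta_1'(0)\,d\phi_j .
\label{Omega}
\end{align}
Here $a*b$ labels the sum of the half-periods $a$ and $b$. The signs $(s_1,s_2,s_3,s_4)=(-,+,+,-)$ come from the flavor Wilson line, after the redefinition of $w$ made in \cite{Yun}. The string partition function is
\begin{equation}
Z_{\rm str}=\sum_{I,r}\frac{w^{2r+|I|}}{2^{r+|I|}\,r!}\ \text{JK-Res}\ \Omega_{I,r},
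\label{Zstr}
\end{equation}
where JK-Res is the sum of the Jeffrey-Kirwan residues over all singular points.

\paragraph{The residue prescription}
This sum does not depend on the generic reference vector $\boldsymbol\eta$ \cite{BEHT}, and we take $\boldsymbol\eta_1\gg\dots\gg\boldsymbol\eta_r>0$. Put $z_j=e^{-2\pi i\phi_j}$ and take residues in $z_r,\dots,z_1$ in turn. At each stage the poles lie at $z_j=c$ or $z_j=cz_{j'}^{\pm1}$, where $\pm c$ is a monomial in $q,t^{1/2},u^{1/2},v_i$. Let $\Res_j^+$ be the sum of the residues at those poles for which $c$ has positive degree in $t$. Then
\begin{equation}
\text{JK-Res}=\Res_1^+\cdots\Res_r^+ .
\label{JK}
\end{equation}
Indeed, at each singular point both sides are linear combinations of iterated residues. Such functionals are determined by their values on the forms $d^r\phi/\prod_{a=1}^r(\rho_a(\phi)+\ell_a)$ with linearly independent charges $\rho_a$ \cite{BV}. Up to half-periods, which we translate away, each $\ell_a$ is $\epsilon_1$, $\epsilon_2$ or $\epsilon_+\pm\alpha_i$. Take $\operatorname{Im}\epsilon_+>0$ with $\epsilon_-,\alpha_i$ real, and integrate such a form against $e^{-i\boldsymbol\eta\cdot\phi}$ over $\mathbb R^r$. Using the $\rho_a(\phi)$ as variables gives the left side of \eqref{JK}. Closing the contours of $\phi_r,\dots,\phi_1$ in the lower half plane gives the right side.

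\subsection{ADHM integrals and the instanton partition function}

Let $K$ be the sum of the eigenvalues of $g\in O(k)$. A component of $O(k)$ has $r$ pairs of eigenvalues $z_j^{\pm1}$ and a set $I_0\subset\{1,-1\}$ of fixed ones. On class functions the normalized Haar measure is
\begin{equation}
dg=\frac{\PE[r-\Lambda^2K]}{2^{r+|I_0|}\,r!}\prod_{j=1}^r\frac{dz_j}{2\pi iz_j}.
\label{Weyl}
\end{equation}
Consider an $Sp(M)$ theory with fundamental character $U$ and any number of flavors $Y$. Its universal bundle has the character $\E=U-\Pi K$. An \emph{observable} is a polynomial $f(\E)$ in the $\psi^r\E$, and we give $\psi^r\E$ degree $r$. Its ADHM average \cite{NS,KKL5d} is
\begin{equation}
\begin{gathered}
L[f]=\sum_{k\ge0}\fq^k\int_{O(k)}dg\,(\det g)^\sigma\,\cM(K)\,\PE[(tU-Y)K]\,f(\E),\\
\cM(K)=\PE\big[(q_1+q_2)S^2K-t^2\Lambda^2K\big],
\end{gathered}
\label{L}
\end{equation}
where $\sigma\in\{0,1\}$ is the discrete theta angle. The contours are unit circles, with $|t|<1$ and with $u$ and the Coulomb fugacities of modulus one. Poles at $z_j=0$ are thus included, as in \cite{BZ}. By iterated residues each integral is a rational function, and we use this function for all values of the fugacities. Three cases will occur:
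\begin{equation}
\begin{array}{llll}
\langle f\rangle_{N+1}: & U=W, & \sigma=0, & \fq=q\,t^{N+2}\prod_ly_l^{-1/2};\\[3pt]
\langle f\rangle_N: & U=V, & \sigma=1, & \fq=-wq\,t^{N+1}\prod_ly_l^{-1/2};\\[3pt]
\langle f\rangle': & U=Y=0, & \sigma=1, & \fq=-\xi/t,\quad\text{with $t\to t^{-1}$ in $\cM$}.
\end{array}
\label{cases}
\end{equation}
Here $\xi=w/q$. The uncorrected partition function of the 5d theory is $Z_{\rm ADHM}=\langle1\rangle_{N+1}$.

\paragraph{The corrected partition function}
We define
\begin{equation}
Z_{\rm inst}=\frac{\langle\cO\rangle_{N+1}}{Z_{\rm extra}},\qquad
\cO(\E)=\PE\left[\frac{\gamma}{(1+\gamma)\Pi}\left(\kappa S^2\E-F\E+\frac{t\gamma-t^{-1}}{1+\gamma^2}\,\psi^2\E\right)\right],
\label{O}
\end{equation}
where $Z_{\rm extra}$ is independent of the Coulomb fugacities:
\begin{align}
\frac1{Z_{\rm extra}}=\prod_{r\ge1}\left(\frac{1-p^r}{1+\gamma^r}\right)^{1/2}
\PE\bigg[&\frac{tp}{2(1-p)\Pi}\left(\frac{F^2}{1+\gamma}-\frac{1+\gamma}{1+\gamma^2}\,\psi^2F\right)\nonumber\\
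&+\frac{\kappa+\nu}{4\Pi}\left(\frac{(1+p)(1+\gamma)^2}{(1-p)(1+\gamma^2)}-1\right)\bigg].
\label{extra}
\end{align}
Each coefficient of $q$ in $\cO$ is an observable. So each coefficient of $Z_{\rm inst}$ is a finite sum of $O(k)$ integrals.

\paragraph{The duality}
The 5d and 6d perturbative indices of \cite{Yun} share the contribution of the $Sp(N)$ W-bosons and quarks with no momentum. Their remaining factors are
\begin{equation}
Z_w=\PE\left[\frac{w(F-\kappa V)-\kappa w^2}{\Pi}\right],\qquad
Z_{\rm KK}=\PE\left[\frac p{1-p}\,\frac{FV-\kappa S^2V}{\Pi}\right]
\end{equation}
in 5d and 6d respectively. Our main result is that $Z^{\rm 5d}=Z^{\rm 6d}$ for every $N\geq0$, that is,
\begin{equation}
\boxed{\,Z_w\,Z_{\rm inst}=Z_{\rm KK}\,Z_{\rm str}\,}
\label{main}
\end{equation}
to all orders when both sides are expanded first in $q$ and then in $w$.

\section{The 5d theory with $Sp(0)$ gauge symmetry}

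In this section we compute $\langle f\rangle'$ for all observables. We derive the Ward identity for general $M$, since we shall use it again for $M=N+1$.

\subsection{Ward identities}

\paragraph{Crossing the contour}
Let $G(K)$ be a class function, holomorphic near the unit circles, and let $\mathcal I_<(b)$ and $\mathcal I_>(b)$ denote $\int_{O(k)}dg\,G(K)/\det(1-bg)$ for $|b|<1$ and $|b|>1$. Both continue across $|b|=1$ away from $b=\pm1$, and for $s=\pm1$
\begin{align}
\mathcal I_<(b)-\mathcal I_>(b)&=\frac1{1-b^2}\int_{O(k-2)}dg\,\det(1-g/b)\,G(K+b+b^{-1}),\label{jump}\\
\lim_{b\to s}(1-sb)\,\mathcal I_<(b)&=\frac12\int_{O(k-1)}dg\,G(K+s).\label{pinch}
\end{align}
To see this, shrink all contours slightly. One crosses $z_j=b$ in $\mathcal I_<$ and $z_j=1/b$ in $\mathcal I_>$. At most one variable picks up a residue, because \eqref{Weyl} then cancels the poles of the others. By \eqref{Weyl}, the residue terms are $+\frac12$ and $-\frac12$ times the right side of \eqref{jump}. The remaining integrals are equal, which proves \eqref{jump}.

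Now let $b\to s$. On a component with $s\in I_0$, the pole is the explicit factor $(1-sb)^{-1}$, and it gives the components of $O(k-1)$ with $s\notin I_0$. On a component with $s\notin I_0$, the pole comes from the residue term, and it gives the components with $s\in I_0$. By \eqref{Weyl} the weight is $\frac12dg$ in both cases, which proves \eqref{pinch}.

We shall combine these formulas with
\begin{equation}
\begin{gathered}
\cM(K+K_0)=\cM(K)\,\cM(K_0)\,\PE[(1-P)KK_0],\\
\cM(s)=1/P,\qquad \cM(b+b^{-1})=\PE[(q_1+q_2)(b^2+b^{-2})+1-P].
\end{gathered}
\label{add}
\end{equation}

\paragraph{The identity}
For an observable $f$, define a Laurent series around $x=0$ by
\begin{align}
\mathcal X(x)={}&x^{-M}L\big[\PE[-x\E]\,f(\E)\big]
+\fq^2c(x)\,L\Big[\PE[t^2x\E]\,f\big(\E-(tx+\tfrac1{tx})\Pi\big)\Big]\nonumber\\
&+\frac\fq2\sum_{s=\pm1}\frac{s^{\sigma+M}t^{-M}\,\PE[-sY]}{(1-stx)(1-st/x)}\,L\big[f(\E-s\Pi)\big],
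\label{Ward}\\
c(x)={}&\frac{x^M\,\PE[-(tx+\frac1{tx})Y]}{(1-x^{-2})(1-t^{-2}x^{-2})(1-q_1t^2x^2)(1-q_2t^2x^2)}.\nonumber
\end{align}
We claim that \emph{at each order in $\fq$, $\mathcal X(x)$ is a Laurent polynomial invariant under $x\to1/x$.}

Fix the order $\fq^k$ and call the second term $\Theta(x)$. It is holomorphic on $0<|x|<|t|^{-1}$, apart from simple poles at $x=\pm1$. The first term is an integral of
\begin{equation}
x^{-M}\PE[-x\E]=x^{-M}\PE[-xU]\,\frac{\det(1-uxg)\det(1-xg/u)}{\det(1-txg)\det(1-xg/t)},
\end{equation}
which is invariant under $x\to1/x$. This integral defines a function $\Phi_0$ on $0<|x|<|t|$, which is the one in \eqref{Ward}, and an invariant function $\Phi_1$ on $|t|<|x|<|t|^{-1}$.

Apply \eqref{jump} with $b=x/t$. By \eqref{add}, the $O(k-2)$ integrand contains $\cM(K)\PE[(tU-Y-P/b)K]$, and the factor independent of $K$ is
\begin{equation}
x^{-M}\PE\big[t^2U/x-(b+b^{-1})Y+(1+t^2)b^2+(q_1+q_2)b^{-2}\big]=c(1/x)\,\PE[t^2U/x].
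\end{equation}
Since $t^2U/x-PK/b=t^2\E/x$, this says that $\Phi_0(x)-\Phi_1(x)=\Theta(1/x)$. The first two terms of \eqref{Ward} therefore add up to the invariant rational function
\begin{equation}
\Phi_0(x)+\Theta(x)=\Phi_1(x)+\Theta(x)+\Theta(1/x).
\end{equation}
Its poles in $\mathbb C^*$ can only be at $\pm1$ and $\pm t^{\pm1}$. An invariant function cannot have a simple pole at $\pm1$. At $x=st$, equations \eqref{pinch} and \eqref{add} give
\begin{equation}
\lim_{x\to st}(1-sx/t)\,\Phi_0(x)=\frac{s^{\sigma+M}t^{-M}\PE[-sY]}{2(1-t^2)}\,L\big[f(\E-s\Pi)\big]\Big|_{\fq^{k-1}} .
\end{equation}
The third term of \eqref{Ward} is invariant and cancels this pole. This proves the claim.

\paragraph{Recursion}
Write $\PE[-x\E]=\sum_n(-x)^ne_n$, with $e_n=0$ for $n<0$. The $e_n$ with $n\geq1$ freely generate the observables. Equating the coefficients of $x^j$ and $x^{-j}$ in \eqref{Ward} gives
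\begin{equation}
L[(e_{M+j}-e_{M-j})f]=\fq\,L[f_1]+\fq^2L[f_2],\qquad j\ge1,
\label{rec}
\end{equation}
where $f_1$ and $f_2$ are obtained from $f$ by operations that do not involve the Coulomb fugacities.

Now take $U=Y=0$ and $\deg f=d$. Since $c(x)=O(x^4)$, we have $\deg f_2\le d+j-4$. Also $f_1$ is proportional to $\sum_ss^{\sigma+j}f(\E-s\Pi)$. So $\deg f_1\le d$, and $\deg f_1\le d-1$ if $\sigma+j$ is odd. By induction on the degree, any linear functional that obeys \eqref{rec} satisfies
\begin{equation}
L[f]=L[1]\,\pi_f(\fq),\qquad
\deg\pi_f\le\begin{cases}\frac12\deg f,&\sigma=0,\\ \deg f,&\sigma=1,\end{cases}
\label{unique0}
\end{equation}
with polynomials $\pi_f$ that do not depend on the functional.

The character $\Lambda^dK$ is an observable of degree $d$, because $K=-\E/\Pi$. It vanishes for $k<d$, so its average is $O(\fq^d)$. For $\sigma=0$ and $d\ge1$, \eqref{unique0} forces this average to vanish. Its $\fq^d$ coefficient is $\int_{O(d)}dg\,\det g\,\cM(K)$, and hence $L[1]=1$ for $\sigma=1$. For $\sigma=1$, \eqref{unique0} then shows that $L[\Lambda^dK]$ is a multiple of $\fq^d$. Replacing $t$ by $t^{-1}$, we obtain
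\begin{equation}
\langle1\rangle'=1,\qquad\langle\det(1-yg)\rangle'=\varphi(y\xi)
\label{norm}
\end{equation}
for some power series $\varphi$ in one variable.

\subsection{A sum over Young diagrams}

Give the box $(i,j)$ of a Young diagram $\lambda$ the weight $\chi=q_1^{i-1}q_2^{j-1}$, and let $B_\lambda$ be the sum of the weights. The character
\begin{equation}
D_\lambda=1-PB_\lambda=\sum_{\text{addable}}\chi-t^2\sum_{\text{removable}}\chi
\label{D}
\end{equation}
has rank one and determinant one. Put
\begin{equation}
\cC_\lambda=\xi\bar D_\lambda,\qquad T_\lambda=\bar B_\lambda+t^2B_\lambda-PB_\lambda\bar B_\lambda,\qquad
\omega_\lambda=\PE[T_\lambda]\prod_{\chi\in\lambda}\left(-\frac{t^4\chi^3}{\xi^2}\right).
\end{equation}
If $\lambda^+$ is obtained by adding the box $\chi$ to $\lambda$, and $z=t\chi/\xi$, then
\begin{equation}
\cC_{\lambda^+}=\cC_\lambda-\Pi/z,\qquad\bar\cC_{\lambda^+}=\bar\cC_\lambda-\Pi z,\qquad
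T_{\lambda^+}-T_\lambda=t\bar\cC_\lambda/z+tz\,\cC_{\lambda^+}.
\label{box}
\end{equation}
The last two terms contain the monomial $1$ with coefficients $+1$ and $-1$, so $\PE[T_\lambda]$ is finite and nonzero.

Let $J$ be a source, with the $\psi^rJ$ treated as independent formal variables. We shall prove
\begin{equation}
\left\langle\PE\left[\frac{J\E}\Pi\right]\right\rangle'=\sum_\lambda R_\lambda(J),\qquad
R_\lambda(J)=\omega_\lambda\,\PE\left[\frac{J\cC_\lambda+t\Lambda^2(J-t\bar\cC_\lambda)+t\Lambda^2\bar\cC_\lambda}{\Pi}\right].
\label{local}
\end{equation}
At degree $d$ in $J$ we have $R_\lambda=O(\xi^{d-2|\lambda|})$ for large $\xi$. So $R=\sum_\lambda R_\lambda$ is the generating function of a linear functional on observables, with values in Laurent series in $1/\xi$. By \eqref{unique0} and \eqref{norm}, it suffices to show that this functional obeys the Ward identity and that $R(0)=1$.

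\paragraph{The Ward identity}
In \eqref{Ward} set $U=Y=0$, $\sigma=1$ and $t\to t^{-1}$, and then $\fq=-\xi/t$ and $f=\PE[J\E/\Pi]$. The first two terms involve the shifts $J\to J-x\Pi$ and $J\to J+x\Pi/t^2$. By \eqref{Pi}, the three terms of \eqref{Ward} multiply $R_\lambda(J)$ by the expansions at $x=0$ of
\begin{gather}
A_\lambda(x)=\frac{\PE[-x\cC_\lambda+t^2x\bar\cC_\lambda-txJ]}{(1-x^2)(1-t^2x^2)},\qquad
\frac{\xi^2}{t^2}\,\frac{\PE[x\cC_\lambda/t^2-x\bar\cC_\lambda-tJ/x]}{(1-x^{-2})(1-t^2x^{-2})},\nonumber\\
B(x)=-\frac{\xi}{2t}\sum_{s=\pm1}\frac{s\,\PE[-sJ]}{(1-sx/t)(1-s/(tx))}.
\end{gather}
By \eqref{inv} the second function equals $A_\lambda(1/x)$. Hence
$\mathcal X_\lambda=R_\lambda\,[A_\lambda(x)+A_\lambda(1/x)+B(x)]$
is an invariant rational function of $x$ at each order in $J$. For such a function, the difference between the coefficients of $x^j$ and $x^{-j}$ at $x=0$ is the sum of the residues of $x^{j-1}\mathcal X_\lambda\,dx$ in $\mathbb C^*$. We show that these residues cancel.

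There is no pole at $x=\pm1$, by invariance. At $x=s/t$, equation \eqref{inv} gives
\begin{equation}
\lim_{x\to s/t}(1-stx)A_\lambda(x)=-\frac{s\xi\,\PE[-sJ]}{2t(1-t^{-2})}=-\lim_{x\to s/t}(1-stx)B(x),
\end{equation}
so there is no pole at $\pm t^{\pm1}$ either.

By \eqref{D}, the remaining poles come in pairs. For each $\lambda\subset\lambda^+$ as in \eqref{box}, both $A_{\lambda^+}(x)$ and $A_\lambda(1/x)$ have a simple pole at $x=tz$. These poles and their images under $x\to1/x$ are all that remain. From \eqref{Pi} and \eqref{box},
\begin{equation}
\frac{R_{\lambda^+}}{R_\lambda}=-t\xi z^3\,\PE\big[T_{\lambda^+}-T_\lambda+(t^2z-z^{-1})J-tz\bar\cC_\lambda-t^3z\bar\cC_{\lambda^+}+(1-t^4)z^2\big].
\end{equation}
From \eqref{inv},
\begin{align}
\frac{A_{\lambda^+}(x)}{A_\lambda(1/x)}=-\frac{t^2}{\xi x^3}\,&\PE\big[-x\cC_{\lambda^+}-t^2\bar\cC_\lambda/x\big]\nonumber\\
\times\,&\PE\big[(t/x-tx)J+x\bar\cC_\lambda+t^2x\bar\cC_{\lambda^+}+(t^2-t^{-2})x^2\big].
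\end{align}
The first plethystic factor contains $(1-tz/x)/(1-x/(tz))$, so by \eqref{box} it tends to $-\PE[T_\lambda-T_{\lambda^+}]$ as $x\to tz$. The product of the two ratios therefore tends to $-1$, and the two residues cancel. At fixed $j$ and $d$ they are $O(\xi^{{\rm const}-2|\lambda|})$, so the sum over $\lambda$ may be regrouped in these pairs.

\paragraph{Normalization}
Take $J$ to be a single fugacity $y=\varrho/\xi$, so that $\PE[J\E/\Pi]=\det(1-yg)$. Then $R(y)=\PE[\varrho/\Pi]\,\mathcal N(\varrho)$, where
\begin{equation}
\mathcal N(\varrho)=\sum_\lambda\omega_\lambda\prod_{\chi\in\lambda}\Big(1-\frac{\varrho}{t\chi}\Big)\,
\PE\left[\frac{t}{\xi^2\Pi}\Big(\Lambda^2(\varrho-tD_\lambda)+\Lambda^2D_\lambda\Big)\right].
\end{equation}
This is a series $1+O(\xi^{-2})$ whose coefficients are polynomials in $\varrho$. On the other hand, $R(y)=R(0)\varphi(\varrho)$ by \eqref{unique0} and \eqref{norm}. The order $\xi^0$ gives $\varphi=\PE[\varrho/\Pi]$, so $\mathcal N(\varrho)=R(0)$ for all $\varrho$. At $\varrho=t$ only the empty diagram contributes, and it contributes $1$. Thus $R(0)=1$, and \eqref{local} is proved.

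\section{The duality for the 6d SCFTs with $Sp(N)$ gauge group}

We now write both sides of \eqref{main} as averages $\langle\cdots\rangle_N$, and show that the two insertions agree. Inside these averages we use
\begin{equation}
\E=V-\Pi K,\qquad H=F-\kappa\E,\qquad X=tV-Y.
\end{equation}

\subsection{6d index}

\paragraph{Splitting the residues}
Let $\Psi(z)$ be the elliptic one-form to which one of the operations $\Res^+$ in \eqref{JK} is applied. Write each remaining variable as $\zeta_j$ or $q\zeta_j$, with $\zeta_j$ held fixed as $q\to0$. Modulo $z\sim q^2z$, every pole of $\Psi$ is then at $z=c$ or $z=qc$, with $c$ independent of $q$.

Let $\Psi_0(\zeta)$ and $\Psi_1(\zeta)$ be the $q$-expansions of $\Psi(\zeta)$ and $\Psi(q\zeta)$. Their coefficients are rational in $\zeta$, and $\Res^+\Psi=\Res^+\Psi_0+\Res^+\Psi_1$. For small $\delta$ and $|q|<\delta^2$ there is no pole between the circles $|z|=\delta$ and $|z|=|q|/\delta$. Equating the integrals over them gives $\Res_0\Psi_0=-\Res_\infty\Psi_1$. Therefore
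\begin{equation}
\Res^+\Psi=(\Res^++\Res_0)\Psi_0+(\Res^++\Res_\infty)\Psi_1.
\label{split}
\end{equation}
The first operation is the integral over the unit circle for $|t|<1$. The second is minus that integral for $|t|>1$. We apply \eqref{split} to $z_1,\dots,z_r$ in turn, so that each variable becomes one of the first kind, $z_j=\zeta_j$, or of the second kind, $z_j=q\zeta_j$.

\paragraph{The integrand}
For a variable of the second kind put $\phi=\phi'-\tau/2$. Then
\begin{equation}
\theta_a(c\pm\phi)=q^{-1/2}\zeta^{-1}\theta_{5-a}(c\pm\phi'),\qquad
\theta_1(c\pm2\phi)=q^{-2}\zeta^{-4}\theta_1(c\pm2\phi').
\end{equation}
The prefactors cancel within each $\mathcal B_a$. Those of $\mathcal A_1$ cancel those of $\theta_1(\epsilon_{1,2}\pm2\phi)$, because there are $2N+8$ flavors.

Let $g\in O(k)$ have as eigenvalues the $\zeta_j^{\pm1}$ of the first kind, together with $+1$ if $1\in I$ and $-1$ if $2\in I$. Let $g'\in O(k')$ have those of the second kind, together with $+1$ if $4\in I$ and $-1$ if $3\in I$. Write $K$ and $K'$ for their characters. The theta functions in \eqref{Omega} are now of type $\theta_{1,2}$ for the weights of $\mathcal T_0$ and of type $\theta_{3,4}$ for the weights of $\mathcal T_1$, where
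\begin{equation}
\begin{aligned}
\mathcal T_0&=(q_1+q_2)(S^2K+S^2K')-(1+t^2)(\Lambda^2K+\Lambda^2K')+XK,\\
\mathcal T_1&=(X-PK)K'.
\end{aligned}
\end{equation}
With $b=e^{2\pi ix}$, the product formulas read
\begin{equation}
\frac{\theta_1(x)}\eta=iq^{1/6}b^{-1/2}\,\PE\Big[-b-\frac{p\,(b+b^{-1})}{1-p}\Big],\qquad
\frac{\theta_4(x)}\eta=q^{-1/12}\,\PE\Big[-\frac{q\,(b+b^{-1})}{1-p}\Big].
\end{equation}
For $\theta_2$ and $\theta_3$ one drops the factor $i$ and multiplies $b$ by the eigenvalue $-1$ inside PE. Also $\prod_{a\in I}s_a=(-1)^{k+k'}\det g\det g'$.

Suppose that $r'$ variables are of the second kind, and include the $\binom r{r'}$ ways to choose them. By \eqref{Weyl}, the summand of \eqref{Zstr} becomes
\begin{align}
&\Big(-wq\,t^{N+1}\prod_ly_l^{-1/2}\Big)^kdg\,\det g\,\cM(K)\,\PE[XK]\ \cdot\ (-t\xi)^{k'}dg'\,\det g'\,\cM(K')\nonumber\\
&\qquad\times\PE\Big[\frac p{1-p}(\mathcal T_0+\bar{\mathcal T}_0)+\frac q{1-p}(\mathcal T_1+\bar{\mathcal T}_1)\Big].
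\end{align}
At each order in $q$ this is a finite sum of products of a function of $g$ and a function of $g'$. The two operations in \eqref{split} can thus be carried out separately. The first gives $\langle\cdots\rangle_N$. For the second, \eqref{inv} shows that $t^{k'}\cM(K')$ changes by $(-1)^{r'}$ under $t\to t^{-1}$. This absorbs the $r'$ minus signs, and we get $\langle\cdots\rangle'$.

Finally put $\E'=-\Pi K'$. By \eqref{Pi},
\begin{equation}
\begin{aligned}
\Pi(\mathcal T_0+\bar{\mathcal T}_0)&=(F\E-\kappa S^2\E)-(FV-\kappa S^2V)-\kappa S^2\E',\\
\Pi(\mathcal T_1+\bar{\mathcal T}_1)&=H\E'.
\end{aligned}
\end{equation}
We conclude that
\begin{equation}
Z_{\rm KK}Z_{\rm str}=\left\langle\PE\left[\frac{p\,(F\E-\kappa S^2\E)}{(1-p)\Pi}\right]
\left\langle\PE\left[\frac{qH\E'-p\kappa S^2\E'}{(1-p)\Pi}\right]\right\rangle'\,\right\rangle_N .
\label{6d}
\end{equation}

\subsection{5d index}

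Put $C_\lambda=q\,\cC_\lambda=w\bar D_\lambda$. We show that for any observable $f$, the expansion at small $w$ is
\begin{equation}
Z_w\,\langle f\rangle_{N+1}=\left\langle\sum_\lambda\omega_\lambda\,
\PE\left[\frac{HC_\lambda-\kappa S^2C_\lambda}\Pi\right]f(\E+C_\lambda+\bar C_\lambda)\right\rangle_N .
\label{5d}
\end{equation}

\paragraph{Continuation in $w$}
Take $|q_1|,|q_2|<1$ with $\log|q_1|/\log|q_2|$ irrational, and move $w$ from the unit circle to $0$ along a generic ray. Assign the position $z=t\chi/w$ to the box $\chi$. The boxes cross the unit circle one at a time. Let $\fq$ be as in the first line of \eqref{cases}, and let $X_\lambda=X+t(C_\lambda+\bar C_\lambda)$. We claim that between crossings the $k$-instanton term of $\langle f\rangle_{N+1}$ equals
\begin{equation}
\sum_\lambda c_\lambda\,\fq^{k-2|\lambda|}\int_{O(k-2|\lambda|)}dg\,\cM(K)\,\PE[X_\lambda K]\,f(\E+C_\lambda+\bar C_\lambda).
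\label{cont}
\end{equation}
Here the contours are unit circles, $\lambda$ runs over the diagrams all of whose boxes have crossed, and $c_\varnothing=1$.

At $|w|=1$ this is the definition. By \eqref{D}, the monomials with positive coefficient in $X_\lambda$ are the $tv_i^{\pm1}$, the positions $z$ of the addable boxes, and the corresponding $t^2/z$. The last are always inside the unit circle, since each is $tw$ or has the form $q_i/z'$ with $z'$ a box of $\lambda$. So the integral for $\lambda$ jumps only when an addable box crosses. By \eqref{jump} and \eqref{add}, the jump is the term for $\lambda^+$, with
\begin{equation}
\frac{c_{\lambda^+}}{c_\lambda}=\fq^2\,\PE\big[X_\lambda(z+z^{-1})+(q_1+q_2)(z^2+z^{-2})-P\big].
\label{cratio}
\end{equation}
Every diagram is produced exactly once, when its box of smallest modulus crosses. This proves \eqref{cont}. For small $w$, all diagrams with $2|\lambda|\le k$ are present.

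\paragraph{Expansion at small $w$}
The part of the exponent in \eqref{cratio} that is independent of $w$ is $T_{\lambda^+}-T_\lambda$. The part that grows as $w\to0$ is $Xz+tz\bar C_\lambda+(q_1+q_2)z^2$. It has rank $-5$ and determinant $t^{2N+3}w^{-1}z^{-3}\prod_ly_l^{-1}$. Inverting it by \eqref{inv} gives
\begin{equation}
\frac{c_{\lambda^+}}{c_\lambda}=-q^2twz^3\,\PE\big[T_{\lambda^+}-T_\lambda+(\kappa V-F+\kappa C_\lambda)/z+\kappa\nu/z^2\big].
\end{equation}
Since $q^2twz^3=t^4\chi^3/\xi^2$ and $C_{\lambda^+}=C_\lambda-\Pi/z$, induction and \eqref{Pi} give
\begin{equation}
Z_w\,c_\lambda=\omega_\lambda\,\PE\left[\frac{(F-\kappa V)C_\lambda-\kappa S^2C_\lambda}{\Pi}\right].
\end{equation}
For $g\in O(n)$, equation \eqref{inv} also gives
\begin{equation}
\PE[t(C_\lambda+\bar C_\lambda)K]=(-w/t)^n\det g\;\PE[\kappa C_\lambda K].
\end{equation}
The prefactor turns the first line of \eqref{cases} into the second. The last factor expands uniformly on $O(n)$ at small $w$, and it turns $F-\kappa V$ into $H$. Summing \eqref{cont} over $k$ proves \eqref{5d}.

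\subsection{Comparison of the indices}

It remains to evaluate the inner average in \eqref{6d}. The exponent in \eqref{local} is
\begin{equation}
\frac{Jm+t\Lambda^2J}\Pi+\frac{p\,(t^3S^2\bar C+t\Lambda^2\bar C)}\Pi,\qquad m=\frac{C-\gamma\bar C}q,
\label{gauss0}
\end{equation}
where we now write $C$ for $C_\lambda$. This is quadratic in $J$. For fixed $\lambda$, the $\psi^r\E'$ are therefore independent Gaussian variables in the sense of Wick's theorem. Their variances are $r\,\psi^r(t\Pi)$. Their means are $\psi^rm$, with an extra term $-\psi^{r/2}\big(t(\kappa+\nu)\big)$ for even $r$.

We have to average $\PE[(h\E'-aS^2\E')/\Pi]$, where $h=qH/(1-p)$ and $a=\kappa p/(1-p)$. Its part of degree $d$ in $\E'$ is $O(q^d)$, so the diagram $\lambda$ contributes $O(w^d\xi^{-2|\lambda|})$ to the average of that part. The sums over $d$ and $\lambda$ can thus be exchanged in the ring of power series in $w$ and $\xi^{-1}=q/w$.

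For a Gaussian variable $e$ with mean $m$ and variance $ct$, the average of $\exp\frac1c(he-\frac a2e^2)$ is
\begin{equation}
(1+at)^{-1/2}\exp\frac{hm-\frac a2m^2+\frac t2h^2}{c\,(1+at)}.
\end{equation}
We apply this to each $\psi^r\E'$, with $c=r\psi^r\Pi$ and with $\psi^r$ acting on $t,a,h,m$. For even $r$ we include the extra mean, and the extra source $-\psi^{r/2}\big(a(\kappa+\nu)\big)$ that comes from $S^2\E'$. Put $\beta=1+at=(1+\gamma)/(1-p)$ and $\beta_2=\psi^2\beta$. The result is
\begin{equation}
\prod_{r\ge1}(\psi^r\beta)^{-1/2}\ \PE\left[\frac{Q_1+\frac12Q_2}\Pi\right].
\label{gauss}
\end{equation}
Here
\begin{equation}
Q_1=\frac1{1+\gamma}\left(H(C-\gamma\bar C)-\frac\kappa2(C-\gamma\bar C)^2+\frac{tp\,H^2}{2(1-p)}\right),
\end{equation}
and $Q_2$ collects the extra terms at even $r$:
\begin{align}
Q_2&=\frac1t\Big(1-\frac\beta{\beta_2}\Big)\psi^2m-\frac{t\beta}{\beta_2}\,\psi^2h+Q_0\nonumber\\
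&=(\ell-\kappa)(\psi^2C-\gamma^2\psi^2\bar C)-\ell'\,\psi^2H+Q_0,
\end{align}
with
\begin{equation}
\ell=\frac{\gamma\,(t-t^{-1}+\kappa\gamma)}{1+\gamma^2},\qquad
\ell'=\frac{tp\,(1+\gamma)}{(1-p)(1+\gamma^2)},\qquad
Q_0=\frac{\kappa+\nu}2\Big(\frac{\beta^2}{\beta_2}-1\Big).
\end{equation}

To the exponent of \eqref{gauss} we add the second term of \eqref{gauss0} and the first exponent in \eqref{6d}. Write $\widehat\E=\E+C+\bar C$. Using $F\E-\frac\kappa2\E^2=(F^2-H^2)/(2\kappa)$, the quadratic terms combine into
\begin{align}
&Q_1+\frac{\kappa\gamma}2\bar C^2+\frac p{1-p}\Big(F\E-\frac\kappa2\E^2\Big)\nonumber\\
&\quad=HC-\frac\kappa2C^2+\frac{\gamma\,(F-\kappa\widehat\E)^2}{2\kappa(1+\gamma)}+\frac{p\,F^2}{2\kappa(1-p)}\nonumber\\
&\quad=HC-\frac\kappa2C^2+\frac\gamma{1+\gamma}\Big(\frac\kappa2\widehat\E^{\,2}-F\widehat\E\Big)+\frac{tp\,F^2}{2(1-p)(1+\gamma)}.
\label{quad}
\end{align}
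The other terms, multiplied by two, are
\begin{equation}
Q_2+(t-t^{-1})\gamma\,\psi^2\bar C-\frac{\kappa p}{1-p}\,\psi^2\E
=-\kappa\,\psi^2C+\ell\,\psi^2\widehat\E-\ell'\,\psi^2F+Q_0.
\label{lin}
\end{equation}
For the coefficients of $\psi^2\bar C$ and $\psi^2\E$ we used
\begin{equation}
(\kappa-\ell)\gamma^2+(t-t^{-1})\gamma=\ell=(t^2+t^{-2})\,\ell'-\frac{\kappa p}{1-p}.
\end{equation}

Now add \eqref{quad} and half of \eqref{lin}. The terms with an explicit $C$ give $HC-\kappa S^2C$. The terms with $\widehat\E$ give $\cO(\widehat\E)$, because
\begin{equation}
\frac\ell2=\frac\gamma{1+\gamma}\left(\frac\kappa2+\frac{t\gamma-t^{-1}}{1+\gamma^2}\right).
\end{equation}
The rest, together with the product in \eqref{gauss}, is $1/Z_{\rm extra}$. So \eqref{6d} becomes
\begin{equation}
Z_{\rm KK}Z_{\rm str}=\frac1{Z_{\rm extra}}\left\langle\sum_\lambda\omega_\lambda\,
\PE\left[\frac{HC_\lambda-\kappa S^2C_\lambda}\Pi\right]\cO(\E+C_\lambda+\bar C_\lambda)\right\rangle_N .
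\end{equation}
By \eqref{5d}, applied to each coefficient of $\cO$, the right side is $Z_wZ_{\rm inst}$. This completes the proof of \eqref{main}.

\subsection{Properties of the instanton partition function}

Write $Z_{\rm inst}=\sum q^kZ_k$ and $Z_{\rm ADHM}=\sum q^kZ_k^{\rm ADHM}$. Expanding \eqref{O} and \eqref{extra} gives
\begin{equation}
\frac{\cO}{Z_{\rm extra}}=1+q^2\Delta(\E)+O(q^4),\qquad
\Delta(\E)=\frac{t^3S^2\E+t\Lambda^2\E-t^2F\E+t\Lambda^2F+t\kappa\nu}\Pi .
\end{equation}

\paragraph{One-instanton}
There is no correction at order $q$, so
\begin{equation}
Z_1=\frac12\sum_{s=\pm1}Z_1^s,\qquad Z_1^s=\frac{t^{N+1}}\Pi\,\PE[stW]\prod_l\big(y_l^{-1/2}-sy_l^{1/2}\big).
\end{equation}
Hence the agreement found in \cite{Yun} holds for all $N$ and any number of strings.

\paragraph{Two-instantons}
Here $Z_2=Z_2^{\rm ADHM}+\Delta(W)$. This case gives a short check of \eqref{main}. With $H_0=F-\kappa V$, equation \eqref{5d} gives
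\begin{align}
Z_2&=\Delta(W)-\frac{t^3}{w^2\Pi}\,\PE\Big[-\frac{wH_0}t+\frac{\kappa(t+\nu)w^2}{t^2}\Big]+O(w^2)\nonumber\\
&=\frac{FV-\kappa S^2V}\Pi+\frac w\Pi\big(\Lambda^3H_0+(1+\kappa\nu)H_0\big)+O(w^2).
\end{align}
The double pole at $w=0$ has cancelled. The two terms that remain are the $q^2$ coefficients of $Z_{\rm KK}$ and of the one-string elliptic genus.

\paragraph{Three-instantons}
At the next order,
\begin{equation}
Z_3=Z_3^{\rm ADHM}+\Delta(W)Z_1+\frac12\sum_{s=\pm1}Z_1^s\,\big(st^2(F-\kappa W)+t\kappa-t^3\nu\big).
\end{equation}
The last sum is the $q^3$ coefficient of $Z_{\rm inst}/Z_{\rm ADHM}$, and it has a pole at $w=t$. So no overall factor whose coefficients are Laurent polynomials in the Coulomb fugacities can replace the insertion $\cO$.

\paragraph{Symmetries}
By \eqref{main}, every coefficient of $q$ in $Z_{\rm KK}Z_{\rm str}/Z_w$ sums to a rational function of $w$. It is invariant under the Weyl group of $Sp(N+1)$, including $w\leftrightarrow v_i$ and $w\to w^{-1}$. In the other direction, $(\phi_j,\epsilon_{1,2})\to(-\phi_j,-\epsilon_{1,2})$ preserves both \eqref{Omega} and the poles selected in \eqref{JK}. Therefore $Z_{\rm inst}$ is invariant under $t\to t^{-1}$ to all orders. This is the criterion used at low orders in \cite{BZ}.

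\paragraph{Uniqueness}
Let $f$ be any power series in $q$ whose coefficients are observables with no explicit dependence on $w$ or the $v_i$. \emph{If $\langle f\rangle_{N+1}$ has no pole at $w=0$ at any order in $q$, then $\langle f\rangle_{N+1}=c(q)Z_{\rm inst}$, with $c(q)$ independent of $w$ and the $v_i$.} Note that $Z_{\rm inst}$ itself has no such pole, by \eqref{main}.

To prove this, take $M=N+1$. Every observable is a polynomial in $e_1,\dots,e_M$ plus multiples of the $e_{M+j}-e_{M-j}$. Repeated use of \eqref{rec} therefore replaces $f$ by a series in $e_1,\dots,e_M$ with the same average. The $e_1(W),\dots,e_M(W)$ are algebraically independent, so the first nonzero coefficient of $\langle f\rangle_{N+1}$ is a polynomial in them. It is thus a Weyl invariant Laurent polynomial. Having no pole at $w=0$, it is independent of $w$, and hence of all the $v_i$. Subtract the corresponding multiple of $q^n\cO/Z_{\rm extra}$ from $f$, and repeat at the next order.

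\paragraph{Fewer flavors}
Send $y_{2N+8}\to0$ with $qy_{2N+8}^{-1/2}$ fixed, and call this combination $q$ again. From now on $F$ and $\langle\cdots\rangle$ refer to the remaining flavors. The limit of \eqref{O} and \eqref{extra} exists at each order, and for $Sp(N+1)$ with $2N+7$ flavors it is
\begin{equation}
Z_{\rm inst}=\PE\left[\frac{tq^2(F-tW)-t^3q^4}\Pi\right]\left\langle\frac1{\det(1-t^2q^2g)}\right\rangle .
\label{odd}
\end{equation}
At order $q^2$ this is the subtraction found in \cite{BZ}, and \eqref{odd} extends it to all instanton numbers. Decoupling a second flavor gives $\PE[tq^2/\Pi]\,Z_{\rm ADHM}$, the formula proposed in \cite{BZ} for $2N+6$ flavors. Decoupling a third leaves $Z_{\rm ADHM}$. By \eqref{main}, each of these is a limit of $Z_{\rm KK}Z_{\rm str}/Z_w$ to all orders.

\section{Conclusion}

We have proved that the elliptic genera of the 6d $Sp(N)$ theory add up to the instanton partition function \eqref{O} of the 5d $Sp(N+1)$ theory, for all ranks and at all orders. This answers the question raised in \cite{Yun} about higher instanton numbers. The extra states of the ADHM construction couple to the instantons through the universal bundle, and so they have to be removed under the integral. Regularity at $w=0$ fixes the result up to normalization.

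Two problems remain. The factor $\gamma/(1+\gamma)$ in \eqref{O} suggests a tower of states of alternating statistics, one level for each even instanton number, and we have not derived this tower from the brane web. We have also not treated the other 5d description, with gauge group $SU(N+2)$ \cite{HKLY1,HKLY2}. It arises when both O7$^-$-planes are resolved, so an analogue of \eqref{local} for the $Sp(N)$ average in \eqref{6d} would be a natural starting point.

\begin{thebibliography}{99}

\bibitem{HKLY1} H.~Hayashi, S.-S.~Kim, K.~Lee and F.~Yagi, \emph{6d SCFTs, 5d dualities and Tao web diagrams}, arXiv:1509.03300.

\bibitem{KKLPV} J.~Kim, S.~Kim, K.~Lee, J.~Park and C.~Vafa, \emph{Elliptic genus of E-strings}, arXiv:1411.2324.

\bibitem{KKL6d} J.~Kim, S.~Kim and K.~Lee, \emph{Higgsing towards E-strings}, arXiv:1510.03128.

\bibitem{HKKP} C.~Hwang, J.~Kim, S.~Kim and J.~Park, \emph{General instanton counting and 5d SCFT}, arXiv:1406.6793.

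\bibitem{Yun} Y.~Yun, \emph{Testing 5d-6d dualities with fractional D-branes}, arXiv:1607.07615.

\bibitem{HKLY2} H.~Hayashi, S.-S.~Kim, K.~Lee and F.~Yagi, \emph{Equivalence of several descriptions for 6d SCFT}, arXiv:1607.07786.

\bibitem{BZ} O.~Bergman and G.~Zafrir, \emph{5d fixed points from brane webs and O7-planes}, arXiv:1507.03860.

\bibitem{HKLY3} H.~Hayashi, S.-S.~Kim, K.~Lee and F.~Yagi, \emph{Complete prepotential for 5d $\mathcal N=1$ superconformal field theories}, arXiv:1912.10301.

\bibitem{CLW} J.~Chen, Y.~L\"u and X.~Wang, \emph{D-type minimal conformal matter: quantum curves, elliptic Garnier systems, and the 5d descendants}, arXiv:2304.04383.

\bibitem{GHKSW} J.~Gu, B.~Haghighat, A.~Klemm, K.~Sun and X.~Wang, \emph{Elliptic blowup equations for 6d SCFTs. IV: Matters}, arXiv:2006.03030.

\bibitem{KKKL} H.-C.~Kim, M.~Kim, S.-S.~Kim and K.-H.~Lee, \emph{Bootstrapping BPS spectra of 5d/6d field theories}, arXiv:2101.00023.

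\bibitem{Sen} A.~Sen, \emph{F-theory and orientifolds}, hep-th/9605150.

\bibitem{Nek} N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson-Schwinger equations and $qq$-characters}, arXiv:1512.05388.

\bibitem{KP} T.~Kimura and V.~Pestun, \emph{Quiver W-algebras}, arXiv:1512.08533.

\bibitem{HO} N.~Haouzi and J.~Oh, \emph{On the quantization of Seiberg-Witten geometry}, arXiv:2004.00654.

\bibitem{NZZ} S.~Nawata, K.~Zhang and R.-D.~Zhu, \emph{ABCD of $qq$-characters}, arXiv:2302.00525.

\bibitem{BEHT} F.~Benini, R.~Eager, K.~Hori and Y.~Tachikawa, \emph{Elliptic genera of 2d $\mathcal N=2$ gauge theories}, arXiv:1308.4896.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey-Kirwan residue}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ {\bf 32} (1999) 715.

\bibitem{NS} N.~Nekrasov and S.~Shadchin, \emph{ABCD of instantons}, hep-th/0404225.

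\bibitem{KKL5d} H.-C.~Kim, S.-S.~Kim and K.~Lee, \emph{5-dim superconformal index with enhanced $E_n$ global symmetry}, arXiv:1206.6781.

\end{thebibliography}
\end{document}
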